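\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=16cm, textheight=24cm, marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\newcommand{\kk}{\Bbbk}
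\newcommand{\kkt}{\kk[\![t]\!]}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\wed}{{\textstyle\bigwedge}}

\begin{document}
\title{On Wemyss' conjecture for Jacobi algebras of arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Wemyss conjectured that the contraction algebra of a threefold flop deforms to exactly one semisimple algebra. This has recently been proved for all flops of smooth complex threefolds, using ADE geometry.

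We settle the question for all finite-dimensional Jacobi algebras, over an algebraically closed field of any characteristic. Such an algebra deforms to a semisimple algebra if and only if its quiver is symmetric, and the semisimple algebra is then unique. Its matrix factors are given by a product formula, which also governs lifts to mixed characteristic. The proof uses neither a threefold nor a classification.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns finite-dimensional Jacobi algebras of quivers. There are two reasons to ask how they deform.
\begin{enumerate}
\item In algebraic geometry they occur as the contraction algebras of flops of smooth threefolds. Wemyss conjectured that a contraction algebra deforms to a unique semisimple algebra, in which the numbers of matrix factors are the Gopakumar--Vafa (GV) invariants. This is now a theorem (see \S\ref{ssec:geometry}). The quiver of a contraction algebra is \emph{symmetric}: it has as many arrows $i\to j$ as arrows $j\to i$. A Jacobi algebra of a symmetric quiver, however, does not come with a threefold.
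\begin{question}\label{q:geometry}
Does Wemyss' conjecture hold for every finite-dimensional Jacobi algebra of a symmetric quiver, whether or not it arises from a flop?
\end{question}
\item In noncommutative algebra they occur for many other quivers and in every characteristic, for instance among blocks of group algebras (see \S\ref{ssec:algebra}).
\begin{question}\label{q:algebra}
Which finite-dimensional Jacobi algebras deform to a semisimple algebra? Does the answer depend on the characteristic?
\end{question}
\end{enumerate}

Let $\kk$ be an algebraically closed field and $Q$ a finite quiver. By a \emph{Jacobi algebra} we mean the quotient $\Jac(Q,r)$ of the completed path algebra by relations $r_a$, one for each arrow $a$, such that $\sum_a (ar_a-r_aa)=0$; see Definition~\ref{def:jacobi}. In characteristic zero these are exactly the completed Jacobi algebras of potentials. In positive characteristic the class is larger.

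As an example, let $Q$ be an oriented cycle with $\ell$ vertices, let $n\geq 2$, and put
\begin{equation}\label{eq:cycle}
C_{\ell,n}=\kk Q/(\text{paths of length }\ell n-1).
\end{equation}
This is a Jacobi algebra. It deforms to $\kk^{\times n-1}$ if $\ell=1$ and to $\kk^{\times 2}\times\MM_2(\kk)^{\times n-1}$ if $\ell=2$. For $\ell\geq3$ it has no semisimple deformation, by the following theorem, which answers both questions. For $\beta\in\mathbb{N}^{Q_0}$ we write $|\beta|=\sum_i\beta_i$ and $z^\beta=\prod_i z_i^{\beta_i}$.

\begin{theorem}[Proposition~\ref{prop:symmetric}, Theorem~\ref{thm:unique}, Theorem~\ref{thm:existence}]\label{thm:main}
Let $A=\Jac(Q,r)$ be a finite-dimensional Jacobi algebra over an algebraically closed field $\kk$ of any characteristic. Then $A$ deforms to a semisimple algebra if and only if $Q$ is symmetric. In that case there are integers $n_\beta\geq0$, indexed by the nonzero $\beta\in\mathbb{N}^{Q_0}$ and almost all zero, with the following properties.
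\begin{enumerate}
\item The algebra $A$ deforms to $\prod_\beta\MM_{|\beta|}(\kk)^{\times n_\beta}$ and to no other semisimple algebra.
\item Let $\cA$ be a lift of $A$ over any complete discrete valuation ring with residue field $\kk$, possibly of mixed characteristic. If the geometric generic fibre of $\cA$ is semisimple, then it has exactly $n_\beta$ simple modules of dimension vector $\beta$.
\item Let $\nu_\alpha(A)$ be the virtual number of left ideals of $A$ whose quotient has dimension vector $\alpha$ (Definition~\ref{def:nu}). Then
\begin{equation}\label{eq:product}
\sum_\alpha\nu_\alpha(A)\,z^\alpha=\prod_\beta\left(1-(-1)^{|\beta|}z^\beta\right)^{|\beta|\,n_\beta}.
\end{equation}
\end{enumerate}
\end{theorem}

For contraction algebras of smooth complex flops the theorem is known, and the $n_\beta$ are the GV invariants. It also follows from known results for all complex Jacobi algebras with one vertex, since these have been shown to be contraction algebras. What is new is the case of several vertices with no geometric hypothesis, the case of positive and mixed characteristic, and the necessity of symmetry.

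Both halves of the proof take place on the smooth scheme of left ideals of the path algebra, where the relations $r_a$ define a $1$-form. The regular module $A$ is a nondegenerate zero of this form. It therefore survives every small perturbation of the relations, so all such perturbations are flat (Proposition~\ref{prop:flat}). A general one has no loops or $2$-cycles in its quiver, and for symmetric $Q$ this makes it semisimple. An arbitrary deformation of $A$ need not come from a perturbed $1$-form. Nevertheless it preserves the virtual number of zeros, and this gives uniqueness.

In the geometric case, uniqueness was deduced from the stronger fact that $A$ is a smooth point of the scheme $\cM_d$ of $d$-dimensional algebras, $d=\dim A$. We do not prove this in our generality. By Proposition~\ref{prop:tangent} it would follow from the next statement, which is known for contraction algebras \cite{KP,Bi1} and which we leave open.

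\begin{conjecture}\label{conj:cocentre}
If $A$ is a finite-dimensional Jacobi algebra of a symmetric quiver over a field of characteristic zero, then $\dim A/[A,A]=\sum_\beta n_\beta$.
\end{conjecture}

\subsection{Deformations of finite-dimensional algebras}\label{ssec:algebra}

For the scheme $\cM_d$ and its orbits we refer to Gabriel \cite{Gabriel} and to Jelisiejew and Smoktunowicz \cite[\S2]{JS}. The latter also show that, in characteristic zero, the formal, polynomial and orbit-closure notions of deformation agree \cite[Theorem~2.20]{JS}.

In positive characteristic, the Donald--Flanigan problem \cite{DF} asks whether every group algebra deforms to a semisimple algebra. Its strong form asks that the matrix sizes be the degrees of the complex irreducible characters. For generalised quaternion groups it was solved by explicit constructions \cite{BG,Ginosar}. The relations that we allow are Ladkani's \emph{hyperpotentials} \cite{Lad1}, which he used to present algebras of quaternion type \cite{Lad2}. Theorem~\ref{thm:main} solves the strong problem, with uniqueness, for every block whose basic algebra is a Jacobi algebra (Corollary~\ref{cor:blocks}).

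\subsection{Algebraic geometry context}\label{ssec:geometry}

Contraction algebras are due to Donovan and Wemyss \cite{DW}. For smooth threefolds they are Jacobi algebras by \cite{VdB}. Toda \cite{Toda} expressed their dimension through GV invariants, and Hua and Toda \cite[Theorem~4.2]{HT} obtained a semisimple deformation by deforming the flop. Jelisiejew and Smoktunowicz proved Wemyss' conjecture in types A and D \cite[Theorem~1.3]{JS}. Families of type E were treated in \cite{SS,Pan}. Karmazyn and Pan \cite[Theorem~C]{KP} proved the conjecture for every irreducible flop of a smooth complex threefold. Independently, Bi \cite[Theorem~1.2]{Bi1} proved it for any number of curves, including the statement about dimension vectors. These two papers are the closest to ours. Both compute $A/[A,A]$ from the universal ADE families and deduce that $\cM_d$ is smooth at $A$.

Completing work of Brown and Wemyss \cite{BW}, Bi \cite[Theorem~1.3]{Bi2} showed that every finite-dimensional complex Jacobi algebra with one vertex is a contraction algebra; see also the classification \cite{BW2}. For several vertices there are realisation results in type A \cite{Zhang}, and as far as we know the general problem is open. Contraction algebras of flops of singular threefolds need not be Jacobi algebras, and we do not treat them.

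The idea of reading GV invariants from the noncommutative Hilbert schemes of $A$ belongs to Hua and Toda \cite[Theorem~4.4]{HT}, who obtained a Donaldson--Thomas product formula for irreducible flops. Davison \cite{Davison} studied the corresponding BPS invariants of complex Jacobi algebras of symmetric quivers and proved their positivity. Our contribution to this circle of ideas is that these counts are preserved by all associative deformations of $A$.

\subsection{Outline of the paper}

Section~\ref{sec:deformations} is general. It introduces lifts and schemes of left ideals, and proves a conservation-of-number statement over a discrete valuation ring. Section~\ref{sec:jacobi} proves Theorem~\ref{thm:main}: first the obstructions, which leave at most one semisimple algebra, and then the existence of a deformation. It ends with some consequences.

\section{Deformations of finite-dimensional associative algebras}\label{sec:deformations}

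Algebras are associative and unital, and modules are left modules. The letter $O$ denotes a complete discrete valuation ring with residue field $\kk$, uniformiser $\pi$ and fraction field $K$. We do not assume that $O$ contains a field.

\begin{definition}\label{def:lift}
A \emph{lift} of a finite-dimensional $\kk$-algebra $A$ is an $O$-algebra $\cA$, finite and free over $O$, with an isomorphism $\cA/\pi\cA\simeq A$. Its \emph{generic fibre} is $\cA\otimes_O\Kbar$, and the lift is \emph{semisimple} if this algebra is. We say that $A$ \emph{deforms} to a $\kk$-algebra $B$ if it has a lift over $\kkt$ with generic fibre $B\otimes_\kk\Kbar$.
\end{definition}

In characteristic zero this is the notion of deformation used in \cite{JS}.

Let $Q$ have vertex set $Q_0$ and arrow set $Q_1$. We write $RQ$ for its path algebra over a commutative ring $R$, and $e_i$ for the trivial paths. An arrow $a\colon i\to j$ satisfies $a=e_jae_i$. The \emph{degree} of an element is the largest length of a path occurring in it. The dimension vector of a module $M$ is $(\dim e_iM)_i$.

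\begin{lemma}\label{lem:nakayama}
Let $R$ be noetherian, and let $\cI\subseteq RQ$ be an ideal such that $RQ/\cI$ is a finite projective $R$-module. For $\rho_1,\ldots,\rho_m\in\cI$, the $R$-module $\cI/\big((\rho_1,\ldots,\rho_m)+\cI^2\big)$ is finitely generated, and its formation commutes with base change.
\end{lemma}
\begin{proof}
If the paths of length at most $\ell$ span $RQ/\cI$, then $\cI$ is generated by its elements of degree at most $\ell+1$. These form a finite $R$-module. Hence $\cI/\cI^2$ is a finitely generated bimodule over $RQ/\cI$, and so is finite over $R$. As $RQ/\cI$ is flat, $\cI\otimes_RR'$ is the kernel of $R'Q\to(RQ/\cI)\otimes_RR'$ for every $R$-algebra $R'$. The last claim follows from right exactness of the tensor product.
\end{proof}

\begin{remark}\label{rem:presentation}
Let $\cA$ be a lift of $A=\kk Q/I$. Since $O$ is complete, the idempotents $e_i$ lift to $\cA$. Lifting the arrows too, we obtain by Nakayama's lemma a presentation $\cA=OQ/\cI$. Flatness gives $\cI\cap\pi OQ=\pi\cI$ and $\cI/\pi\cI=I$. Dimension vectors of modules over the generic fibre are taken with respect to the lifted idempotents. They do not depend on the choices, because they can be read from the reduction of a lattice.
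\end{remark}

\subsection{Moduli space of left ideals}\label{ssec:hilb}

We recall the noncommutative Hilbert scheme \cite{Reineke,ER}. Fix $\alpha\in\mathbb{N}^{Q_0}$ and a base ring $R$. Consider the affine space of pairs $(x,v)$, where $x$ is a representation of $Q$ on $\bigoplus_iR^{\alpha_i}$ and $v=(v_i)$ is a vector. The group $\prod_i\mathrm{GL}_{\alpha_i}$ acts freely on the open subset where $v$ generates the representation. Choosing paths that carry $v$ to a basis gives local slices. The quotient $Y_\alpha$ is a smooth quasi-projective $R$-scheme, compatible with base change. It parametrises left ideals of the path algebra with locally free quotient of dimension vector $\alpha$.

Let $\cV=\bigoplus_i\cV_i$ be the universal quotient. An element $u\in RQ$ acts on it by an endomorphism $u(x)$. Put
\[
\cR=\bigoplus_{a\colon i\to j}\mathcal{H}om(\cV_i,\cV_j),\qquad \cG=\bigoplus_i\mathcal{E}nd(\cV_i).
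\]
The tangent bundle of $Y_\alpha$ is the cokernel of the subbundle $\cG\to\cR\oplus\cV$, $\gamma\mapsto(([\gamma,x_a])_a,\gamma v)$. Dualising by means of the trace pairing gives an exact sequence
\begin{equation}\label{eq:cotangent}
0\to\Omega_{Y_\alpha}\to\cR^\vee\oplus\cV^\vee\xrightarrow{\ \sigma\ }\cG\to0,\qquad \sigma(y,\varphi)=\sum_a[x_a,y_a]+\sum_iv_i\varphi_i,
\end{equation}
where $y_a\colon\cV_j\to\cV_i$ for $a\colon i\to j$.

Let $B=RQ/\cI$ be finite and projective over $R$. We denote by $Z_\alpha(B)\subseteq Y_\alpha$ the closed subscheme whose ideal $\fa$ is generated by the matrix entries of all $u(x)$ with $u\in\cI$. It parametrises left ideals of $B$. It is therefore closed in a Grassmannian of $B$, and so is projective over $R$. Note that for $u\in\cI^2$ the entries of $u(x)$ lie in $\fa^2$.

\begin{lemma}\label{lem:semisimple}
Let $L$ be an algebraically closed field, and let $B=LQ/I$ be semisimple, with simple modules $S_1,\ldots,S_b$ of dimension vectors $\beta^1,\ldots,\beta^b$. Then
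\[
Z:=Z_\alpha(B)\simeq\coprod_{\sum_\rho c_\rho\beta^\rho=\alpha}\ \prod_{\rho=1}^b\Gr(c_\rho,|\beta^\rho|).
\]
If $Q$ is symmetric, the normal bundle $\cN$ of $Z$ in $Y_\alpha$ satisfies $[\cN]=[\cN^\vee]$ in $K^0(Z)$.
\end{lemma}
\begin{proof}
As a left module, $B=\bigoplus_\rho S_\rho\otimes S_\rho^\vee$. A family of quotients has the form $\bigoplus_\rho S_\rho\otimes\cW_\rho$, where $\cW_\rho$ is a locally free quotient of the trivial bundle with fibre $S_\rho^\vee$. This gives the description of $Z$. It also gives
\[
[T_Z]=\sum_\rho\big(|\beta^\rho|[\cW_\rho]-[\mathcal{E}nd\,\cW_\rho]\big)=[\cV]-\sum_\rho[\mathcal{E}nd\,\cW_\rho].
\]
Hence $[\cN]=[\cR]-[\cG]+\sum_\rho[\mathcal{E}nd\,\cW_\rho]$. Endomorphism bundles are self-dual, and $\cR$ is self-dual when $Q$ is symmetric.
\end{proof}

\subsection{Conservation of virtual numbers}

The next proposition is a form of the deformation invariance of virtual classes, due to Behrend and Fantechi \cite{BF}. We need it over an arbitrary $O$, so we give a direct proof. The method is that of Serre's computation of multiplicities by Koszul complexes \cite[Chapter~IV]{Serre}.

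\begin{lemma}\label{lem:koszul}
Let $\cF$ be a vector bundle on a projective scheme over a field, and let $G=\bigoplus_nG_n$ be a finitely generated graded $\Sym\cF$-module. Then $\sum_p(-1)^p\chi(\wed^p\cF\otimes G_{n-p})=0$ for $n\gg0$.
\end{lemma}
\begin{proof}
The homology of the Koszul complex $\wed^\bullet\cF\otimes G$ is finitely generated over $\Sym\cF$ and is annihilated by $\cF$. It therefore vanishes in large degrees.
\end{proof}

Let $Y$ be a quasi-projective scheme over a field, and let $Z\subseteq Y$ be a projective closed subscheme with ideal $\fa$. Let $\cF$ be a vector bundle on $Y$ that admits a surjection $\cF|_Z\to\fa/\fa^2$. Put
\begin{equation}\label{eq:nu}
\nu(Z,Y,\cF)=\sum_p(-1)^p\chi\big(Y,\wed^p\cF\otimes\cO_Y/\fa^{n-p}\big),\qquad n\gg0.
\end{equation}
The right side is eventually constant, by Lemma~\ref{lem:koszul} applied to $G=\bigoplus_n\fa^n/\fa^{n+1}$. It does not involve the chosen surjection, and it is unchanged by extension of the ground field.

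\begin{proposition}[conservation of number]\label{prop:conservation}
Let $\cY$ be a smooth quasi-projective $O$-scheme, and let $\cZ\subseteq\cY$ be a closed subscheme, projective over $O$, with ideal $\fa$. Let $\cF$ be a vector bundle on $\cY$ with a surjection $\cF|_\cZ\to\fa/\fa^2$.
\begin{enumerate}
\item We have $\nu(\cZ_\kk,\cY_\kk,\cF_\kk)=\nu(\cZ_{\Kbar},\cY_{\Kbar},\cF_{\Kbar})$.
\item Suppose that $Z=\cZ_{\Kbar}$ is smooth, with normal bundle $\cN$, and that the rank of $\cF$ is the relative dimension of $\cY$. Then the common value is $\int_Zc_{\mathrm{top}}(\cC^\vee)$, where $\cC=\ker(\cF|_Z\to\cN^\vee)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $\cH$ be a coherent sheaf on $\cY$ supported on $\cZ$, and let $\cH[\pi]$ be the kernel of $\pi$ on it. Then
\[
\chi(\cH_K)=\chi(\cH/\pi\cH)-\chi(\cH[\pi]).
\]
Indeed, both sides are additive in $\cH$, and they agree on flat sheaves and on sheaves killed by $\pi$. Apply this to $\cH=\wed^p\cF\otimes\cO_\cY/\fa^{n-p}$. The difference of the two numbers in (1) is then
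\begin{equation}\label{eq:difference}
\sum_p(-1)^p\chi\big(\wed^p\cF\otimes G_{n-p}\big),\qquad\text{where}\quad G_n=(\cO_\cY/\fa^n)[\pi]\simeq\frac{\fa^n\cap\pi\cO_\cY}{\pi\fa^n}.
\end{equation}
The sum $G=\bigoplus_nG_n$ is a quotient of a graded ideal of the Rees algebra $\bigoplus_n\fa^n$. So it is a finitely generated module over that algebra, say generated in degrees at most $c$. Since $G_n$ is killed by $\pi$ and by $\fa^n$, all of $G$ is killed by $\pi$ and by $\fa^c$, acting in degree zero. The filtration $\fa^jG$ is thus finite. Its quotients are finitely generated graded modules over $(\bigoplus_n\fa^n/\fa^{n+1})\otimes_O\kk$, which is a quotient of $\Sym(\cF|_{\cZ_\kk})$. By Lemma~\ref{lem:koszul}, the sum \eqref{eq:difference} vanishes for $n\gg0$.

(2) On the generic fibre we have $\fa^m/\fa^{m+1}=\Sym^m\cN^\vee$. The exact sequence $0\to\cC\to\cF|_Z\to\cN^\vee\to0$ gives
\[
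\sum_p(-1)^p[\wed^p\cF|_Z]\,[\Sym^{m-p}\cN^\vee]=(-1)^m[\wed^m\cC]\quad\text{in }K^0(Z).
\]
Summing over $m<n$ shows that \eqref{eq:nu} equals $\sum_m(-1)^m\chi(Z,\wed^m\cC)$. On each component of $Z$, the rank of $\cC$ is the dimension of that component. By the Borel--Serre identity and Hirzebruch--Riemann--Roch \cite[Example~3.2.5, Corollary~15.2.1]{Fulton}, the sum is $\int_Zc_{\mathrm{top}}(\cC^\vee)$.
\end{proof}

\section{Jacobi algebras}\label{sec:jacobi}

We first describe Jacobi algebras by $1$-forms on the schemes $Y_\alpha$. We then show that a semisimple deformation can exist only for symmetric quivers, and that it is unique. Finally we construct one.

\subsection{Description of Jacobi algebras}

Let $\mm$ be the ideal generated by the arrows, in $\kk Q$ or in its $\mm$-adic completion $\widehat{\kk Q}$.

\begin{definition}[{\cite{Lad1}}]\label{def:jacobi}
A \emph{hyperpotential} is a family $r=(r_a)_{a\in Q_1}$, with $r_a\in e_i\widehat{\kk Q}e_j$ for $a\colon i\to j$, such that
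\begin{equation}\label{eq:hyper}
\sum_a(ar_a-r_aa)=0.
\end{equation}
It is \emph{polynomial} if every $r_a$ lies in $\kk Q$. If every $r_a$ lies in $\mm$, the \emph{Jacobi algebra} $\Jac(Q,r)$ is the quotient of $\widehat{\kk Q}$ by the closed ideal generated by the $r_a$.
\end{definition}

The cyclic derivatives $r_a=\partial_aW$ of a potential $W$ satisfy \eqref{eq:hyper}. In characteristic zero every hyperpotential arises in this way: if $r$ is homogeneous of degree $n-1$, take $W=\frac1n\sum_aar_a$. The hyperpotentials by which we perturb $r$ will be allowed to have constant terms. We write $(r)$ for the two-sided ideal generated by the $r_a$.

\begin{lemma}\label{lem:truncate}
Let $A=\Jac(Q,r)$ be finite-dimensional. After truncating $r$, which does not change $A$, we may assume that $r$ is polynomial and that $A=\kk Q/I$, where for some $N\geq1$
\[
I=(r)+\mm^j\quad\text{for all }j\geq N.
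\]
In particular $I=(r)+I^2$.
\end{lemma}
\begin{proof}
Let $\widehat I$ be the closed ideal defining $A$. The chain $\widehat I+\mm^j$ stabilises and has intersection $\widehat I$, so $\mm^N\subseteq\widehat I$ for some $N$. Equation \eqref{eq:hyper} is homogeneous. Discarding the terms of degree greater than $N$ therefore gives a hyperpotential $r'$, whose closed ideal $\widehat I'$ satisfies $\widehat I'+\mm^{N+1}=\widehat I$. Thus $\mm^N\subseteq\widehat I'+\mm^{N+1}$. Iterating gives $\mm^N\subseteq\widehat I'$, so $\widehat I'=\widehat I$. Reduction modulo $\mm^j$ gives the formula for $I$. The last claim follows since $\mm^{2N}\subseteq I^2$.
\end{proof}

For the rest of the article we fix $A=\kk Q/I$, $r$ and $N$ as in Lemma~\ref{lem:truncate}, and put $d=\dim A$.

By \eqref{eq:cotangent} and \eqref{eq:hyper}, every polynomial hyperpotential $s$ defines a $1$-form
\[
\omega_s=\big((s_a(x))_a,0\big)\in H^0(Y_\alpha,\Omega_{Y_\alpha}).
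\]
If $s_a=\partial_aW$, this is the differential of the function $\tr W$. Let $\fa$ be the ideal of $Z_\alpha(A)$. Since $I=(r)+I^2$, the components of $\omega_r$ generate $\fa/\fa^2$. By Nakayama's lemma,
\begin{equation}\label{eq:open}
Z_\alpha(A)\text{ is an open and closed subscheme of the zero scheme of }\omega_r.
\end{equation}
Contraction with $\omega_r$ is a surjection $T_{Y_\alpha}|_{Z_\alpha(A)}\to\fa/\fa^2$, so the following definition makes sense.

\begin{definition}\label{def:nu}
The \emph{virtual number of left ideals} of $A$ with quotient of dimension vector $\alpha$ is $\nu_\alpha(A):=\nu(Z_\alpha(A),Y_\alpha,T_{Y_\alpha})$.
\end{definition}

\begin{remark}
The number $\nu_\alpha(A)$ is the Euler characteristic of the Koszul complex of $\omega_r$ near $Z_\alpha(A)$. Over $\mathbb{C}$ it is therefore the Donaldson--Thomas invariant of $Z_\alpha(A)$, that is, its Euler characteristic weighted by Behrend's function \cite{Behrend}. We will not use this.
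\end{remark}

\subsection{Obstructions to deformations to semisimple algebras}

Let $\cA=OQ/\cI$ be a lift of $A$, presented as in Remark~\ref{rem:presentation}. For each arrow $a\colon i\to j$ choose $\tilde r_a\in e_i\cI e_j$ reducing to $r_a$. Lemma~\ref{lem:nakayama} and Nakayama's lemma give
\begin{equation}\label{eq:liftedrelations}
\cI=(\tilde r)+\cI^2.
\end{equation}
The elements $\tilde r_a$ need not satisfy \eqref{eq:hyper}.

\begin{proposition}\label{prop:symmetric}
For every vertex $i$, the generic fibre of $\cA$ has a one-dimensional module supported at $i$. If $\cA$ is a semisimple lift, then $Q$ is symmetric.
\end{proposition}
\begin{proof}
Let $q_{ij}$ be the number of arrows $i\to j$. Killing the $e_j$ with $j\neq i$ and all commutators turns $OQ$ into a polynomial ring $D$ over $O$, with one variable for each of the $q_{ii}$ loops at $i$. Let $\fb\subseteq D$ be the image of $\cI$. Since $I\subseteq\mm$, the ideal $\fb$ lies in the maximal ideal generated by $\pi$ and the variables, which has height $q_{ii}+1$. The image of $\tilde r_a$ in $D$ is zero unless $a$ is a loop at $i$. By \eqref{eq:liftedrelations}, the localisation of $\fb$ at that maximal ideal is generated by $q_{ii}$ elements. Hence $\dim D/\fb\geq1$. As $D/\fb$ is finite over $O$, it has a $\Kbar$-point. This is the required module $S_i$.

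For $i\neq j$, the space $\Ext^1_{\Kbar Q}(S_i,S_j)$ has dimension $q_{ij}$. The ideal $\cI^2$ annihilates every such extension. By \eqref{eq:liftedrelations}, an extension is a module over the generic fibre as soon as all $\tilde r_a$ annihilate it. The element $\tilde r_a$ acts by a map $S_i\to S_j$ that depends linearly on the class of the extension, and this map is zero unless $a$ goes from $j$ to $i$. So there are at most $q_{ji}$ linear conditions. If the generic fibre is semisimple, it follows that $q_{ij}\leq q_{ji}$. Exchanging $i$ and $j$ gives equality.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $\cA$ be a semisimple lift of $A$, and let $n_\beta$ be the number of simple modules of dimension vector $\beta$ over its generic fibre. Then \eqref{eq:product} holds. Consequently the $n_\beta$ depend neither on $\cA$ nor on $O$, and $A$ deforms to at most one semisimple algebra.
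\end{theorem}
\begin{proof}
By Proposition~\ref{prop:symmetric}, the quiver is symmetric. Fix $\alpha$, work with $Y_\alpha$ over $O$, and let $\fa$ be the ideal of $\cZ=Z_\alpha(\cA)$.

\emph{Step 1: deforming the cotangent bundle.} By \eqref{eq:hyper}, the element $\sum_a[a,\tilde r_a]$ lies in $\cI\cap\pi OQ=\pi\cI$. Using \eqref{eq:liftedrelations}, we can write
\begin{equation}\label{eq:syzygy}
\sum_a[a,\tilde r_a]-\pi\sum_lp_l\,\tilde r_{a_l}\,q_l\ \in\ \cI^2
\end{equation}
for finitely many arrows $a_l$ and elements $p_l,q_l\in OQ$. Apply $u\mapsto\sum_ie_iue_i$, which fixes the first sum. We may then assume that for each $l$ there is a vertex $i$ with $p_l=e_ip_l$ and $q_l=q_le_i$. Define
\[
\tilde\sigma\colon\cR^\vee\oplus\cV^\vee\to\cG,\qquad\tilde\sigma(y,\varphi)=\sigma(y,\varphi)-\pi\sum_lp_l(x)\,y_{a_l}\,q_l(x).
\]
Let $\cY\subseteq Y_\alpha$ be the open subset where $\tilde\sigma$ is surjective. It contains the whole special fibre, on which $\tilde\sigma=\sigma$. Since $\cZ$ is proper over $O$, it also contains $\cZ$. The kernel $\cE$ of $\tilde\sigma$ is a vector bundle on $\cY$. Its dual $\cF=\cE^\vee$ satisfies
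\begin{equation}\label{eq:F}
\cF_\kk=T_{\cY_\kk},\qquad[\cF]=[\cR]+[\cV]-[\cG]=[T_{\cY/O}]\ \text{ in }K^0(\cY).
\end{equation}

Consider the section $\tilde\omega=((\tilde r_a(x))_a,0)$ of $\cR^\vee\oplus\cV^\vee$. By \eqref{eq:liftedrelations}, contraction with $\tilde\omega$ is a surjection $(\cR\oplus\cV)|_\cZ\to\fa/\fa^2$. By \eqref{eq:syzygy}, the entries of $\tilde\sigma(\tilde\omega)$ lie in $\fa^2$, so this surjection vanishes on the image of $\tilde\sigma^\vee$. It therefore induces a surjection $\cF|_\cZ\to\fa/\fa^2$.

\emph{Step 2: counting on the generic fibre.} Proposition~\ref{prop:conservation} now applies. On the special fibre it gives $\nu_\alpha(A)$, by \eqref{eq:F}. The generic fibre $Z=\cZ_{\Kbar}$ is smooth by Lemma~\ref{lem:semisimple}. By the same lemma and \eqref{eq:F},
\[
[\cC]=[\cF|_Z]-[\cN^\vee]=[T_Z]+[\cN]-[\cN^\vee]=[T_Z].
\]
Chern classes depend only on the class in $K$-theory, so $\nu_\alpha(A)=\int_Zc_{\mathrm{top}}(\Omega_Z)$.

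For $\Gr(c,m)$ this integral is $(-1)^{c(m-c)}\binom mc$. Since $c(m-c)\equiv c(m-1)\pmod 2$, we have
\[
\sum_c(-1)^{c(m-c)}\binom mcz^{c\beta}=\big(1-(-1)^mz^\beta\big)^m.
\]
Take $m=|\beta|$ and multiply over the simple modules of the generic fibre. By Lemma~\ref{lem:semisimple}, this yields \eqref{eq:product}.

\emph{Step 3: recovering the exponents.} The left side of \eqref{eq:product} does not depend on $\cA$. On the right side, the coefficient of $z^\beta$ is $\pm|\beta|n_\beta$ plus an integer determined by the $n_\gamma$ with $|\gamma|<|\beta|$. By induction on $|\beta|$, the left side determines every $n_\beta$.
\end{proof}

\subsection{Existence of deformations to semisimple algebras}

The first step holds for every quiver. It is the noncommutative counterpart of the conservation of the Milnor number under a perturbation of a function.

\begin{proposition}[perturbations are flat]\label{prop:flat}
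Let $P$ be a finite-dimensional vector space of polynomial hyperpotentials containing $r$. There are an irreducible affine variety $T$, an \'etale map $T\to P$, $t\mapsto r^t$, a point $0\in T$ with $r^0=r$, and a two-sided ideal $\cI\subseteq\kk[T]Q$ such that
\begin{enumerate}
\item $\kk[T]Q/\cI$ is projective of rank $d$ over $\kk[T]$, and its fibre at $0$ is $A$;
\item $\cI=(r^T)+\cI^2$, where $r^T$ is the tautological hyperpotential over $\kk[T]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\delta$ be the dimension vector of the regular module $A$. Over any base, a locally free quotient of $A$ of rank $d$ is $A$ itself. So $Z_\delta(A)$ is a single reduced point $[I]$. By \eqref{eq:open}, this point is a nondegenerate zero of $\omega_r$.

The scheme $\{(y,s)\in Y_\delta\times P:\omega_s(y)=0\}$ is locally defined by $\dim Y_\delta$ equations. At $0:=([I],r)$ their differentials along $Y_\delta$ are independent. Hence its projection to $P$ is \'etale on an irreducible affine neighbourhood $T$ of $0$. The tautological left ideal $\cI\subseteq\kk[T]Q$ has a quotient $M$ that is projective of rank $d$ over $\kk[T]$ and is annihilated by $(r^T)$.

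We claim that $\cI$ is two-sided, or equivalently that $\cI M=0$. Let $\fn\subseteq\kk[T]$ be the ideal of $0$, let $j\geq1$, and put $R=\kk[T]/\fn^j$. From $\mm^NM\subseteq\fn M$ we get $\mm^{jN}M\subseteq\fn^jM$. So $M\otimes R$ is a quotient, as a left module, of the algebra
\[
B=RQ/\big((r^T)+\mm^{jN}\big).
\]
By Lemma~\ref{lem:truncate} we have $B/\fn B=A$, so $B$ is generated by $d$ elements as an $R$-module. As $M\otimes R$ is free of rank $d$, the surjection $B\to M\otimes R$ is bijective. Thus $\cI\otimes R$ is two-sided, and $\cI M\subseteq\fn^jM$. This holds for all $j$, and $\kk[T]$ is a noetherian domain, so $\cI M=0$.

Finally, by Lemma~\ref{lem:nakayama} the module $\cI/((r^T)+\cI^2)$ is finite over $\kk[T]$, and its fibre at $0$ vanishes. Shrinking $T$ gives (2).
\end{proof}

Next we construct perturbations that remove extensions between simple modules. Let $J\subseteq\kk Q$ be an ideal such that $\kk Q/J$ is semisimple of dimension at most $d$, and let $S,S'$ be simple $\kk Q/J$-modules. An element $u\in J$ acts on an extension $\xi\in\Ext^1_{\kk Q}(S,S')$ through a linear map $\xi(u)\colon S\to S'$. Since $\kk Q/J$ is separable, this gives the standard identification of $\Ext^1_{\kk Q}(S,S')$ with the space of bimodule maps $J/J^2\to\Hom_\kk(S,S')$. Write $\varepsilon(S,S')$ for its dimension. For a polynomial hyperpotential $s$ with all $s_a\in J$, define a linear map
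\[
H_s\colon\Ext^1_{\kk Q}(S,S')\to\Hom_\kk(S,S')^{\oplus Q_1},\qquad H_s(\xi)=(\xi(s_a))_a.
\]
It is also linear in $s$. Put $c=d+|Q_1|d^2$.

\begin{lemma}\label{lem:perturb}
There is a hyperpotential $s$ of degree less than $2c$, with all $s_a\in J$, such that $H_s$ is injective for every pair $S,S'$ with $\varepsilon(S,S')\leq\varepsilon(S',S)$.
\end{lemma}
\begin{proof}
For $u\in\kk Q$, a path $p=a_1\cdots a_n$ and an arrow $a\colon i\to j$, put
\[
(u\,dp)_a=\sum_{l\,:\,a_l=a}e_i\,a_{l+1}\cdots a_n\,u\,a_1\cdots a_{l-1}\,e_j,
\]
and extend linearly in $p$. The sum $\sum_a[a,(u\,dp)_a]$ telescopes to $\sum_ie_i(pu-up)e_i$. So $w\,dw$ is a hyperpotential for every $w\in\kk Q$. (In characteristic other than $2$ it is the derivative of the potential $w^2/2$.) If $w\in J$, then its components lie in $J$.

Let $w\in J$, $\xi\in\Ext^1_{\kk Q}(S,S')$ and $\eta\in\Ext^1_{\kk Q}(S',S)$. Represent $\eta$ by the off-diagonal blocks $\eta_a\colon S'\to S$ of the arrows. The off-diagonal block of a path $a_1\cdots a_n$ is then $\sum_la_1\cdots a_{l-1}\,\eta_{a_l}\,a_{l+1}\cdots a_n$. Since $\xi$ is a bimodule map, cyclicity of the trace gives
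\begin{equation}\label{eq:hessian}
\sum_a\tr\big(\eta_a\circ\xi((w\,dw)_a)\big)=\tr\big(\eta(w)\circ\xi(w)\big).
\end{equation}

Choose a basis $(\xi^{S,S'}_l)_l$ of each $\Ext^1_{\kk Q}(S,S')$. The simple bimodules over $\kk Q/J$ are the spaces $\Hom_\kk(S,S')$, so these bases give an isomorphism
\begin{equation}\label{eq:JJ}
J/J^2\simeq\bigoplus_{S,S'}\Hom_\kk(S,S')^{\oplus\varepsilon(S,S')}.
\end{equation}
As $\varepsilon(S,S')\leq|Q_1|\dim S\dim S'$, we get $\dim\kk Q/J^2\leq c$. Hence $\kk Q/J^2$ is spanned by paths of length less than $c$, and every class in $J/J^2$ has a representative of degree less than $c$.

For each unordered pair $\{S,S'\}$, choose maps $f\colon S\to S'$ and $f'\colon S'\to S$ with $\tr(f'f)=1$. When $S=S'$, take $f=f'$ to be a projection of rank one. For each $l\leq\min(\varepsilon(S,S'),\varepsilon(S',S))$, choose $w\in J$ of degree less than $c$ such that $\xi^{S,S'}_l(w)=f$, $\xi_l^{S',S}(w)=f'$, and all other components of $w$ in \eqref{eq:JJ} vanish. Let $s$ be the sum of $w\,dw$ over all the chosen $w$.

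Suppose that $\varepsilon(S,S')\leq\varepsilon(S',S)$ and that $\xi=\sum_l\lambda_l\xi^{S,S'}_l$ lies in the kernel of $H_s$. Take $\eta=\xi^{S',S}_l$ in \eqref{eq:hessian} and sum over the chosen $w$. The left side is zero and the right side is $\lambda_l$. Thus $\xi=0$.
\end{proof}

\begin{theorem}\label{thm:existence}
Let $P$ be the space of all hyperpotentials of degree at most $\max(2c,\deg r)$, and let $(A_t)_{t\in T}$ be the family of Proposition~\ref{prop:flat}.
\begin{enumerate}
\item For some $u\in T$, the Gabriel quiver of $A_u$ has no loops and no $2$-cycles.
\item If $Q$ is symmetric, then $A_t$ is semisimple for general $t$. For general $s\in P$, restricting the family to the formal line $r+ts$ gives a semisimple lift of $A$ over $\kkt$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Choose a closed point $t\in T$ for which $\dim A_t/\rad A_t$ is maximal. Let $J$ be the kernel of $\kk Q\to A_t/\rad A_t$, and let $s\in P$ be given by Lemma~\ref{lem:perturb}. Pull $T$ back along the map $\mathbb{A}^1\to P$, $\lambda\mapsto r^t+\lambda s$, and let $C$ be the connected component containing $(t,0)$. It is a smooth irreducible affine curve, on which $\lambda$ is a nonconstant function.

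Let $S$ be a simple $A_t$-module. Let $\fb\subseteq\kk[C]$ be the ideal generated by the matrix entries of the elements of $\cI$ acting on $S\otimes\kk[C]$. The relations $r^t_a+\lambda s_a$ act as zero, since $r^t_a$ and $s_a$ lie in $J$. By Proposition~\ref{prop:flat}(2) we get $\fb=\fb^2$. The ideal $\fb$ is proper, because it vanishes at $(t,0)$. Hence $\fb=0$. So $S$ is a simple $A_u$-module for every closed point $u\in C$. By the choice of $t$, the algebra $A_u$ has no simple modules other than these.

Write $A_u=\kk Q/I_u$, so that $I_u\subseteq J$ and $I_u=(r^u)+I_u^2$. An extension of two simple $A_u$-modules over $\kk Q$ is annihilated by $I_u^2$. It is therefore an $A_u$-module exactly when it is annihilated by all $r^u_a$. This means that
\[
\Ext^1_{A_u}(S,S')=\ker\big(H_{r^t}+\lambda(u)H_s\big).
\]
If $\varepsilon(S,S')\leq\varepsilon(S',S)$, then $H_s$ is injective, so this kernel is zero for all but finitely many values of $\lambda(u)$. For general $u\in C$ we conclude that
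\begin{equation}\label{eq:vanishing}
\Ext^1_{A_u}(S,S')=0\quad\text{whenever }\varepsilon(S,S')\leq\varepsilon(S',S).
\end{equation}
This excludes loops and $2$-cycles.

(2) For simple modules $S,S'$ with dimension vectors $\beta,\beta'$, the Euler form of $\kk Q$ gives
\[
\varepsilon(S,S')=\dim\Hom_{\kk Q}(S,S')-\sum_i\beta_i\beta'_i+\sum_{a\colon i\to j}\beta_i\beta'_j.
\]
If $Q$ is symmetric, this is symmetric in $S$ and $S'$. By \eqref{eq:vanishing}, the algebra $A_u$ then has no extensions between simple modules, so it is semisimple.

The locus $T^\circ\subseteq T$ of geometrically semisimple fibres is open \cite[Corollary~2.5]{Gabriel}, and we have shown that it is nonempty. The closure of the image of $T\setminus T^\circ$ is thus a proper closed subset of $P$. It does not contain the line $r+ts$ for general $s\in P$. Since $T\to P$ is \'etale, this line lifts to a map $\Spec\kkt\to T$ sending the closed point to $0$. The generic point is sent into $T^\circ$, so the pulled-back family is a semisimple lift of $A$.
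\end{proof}

Proposition~\ref{prop:symmetric}, Theorem~\ref{thm:unique} and Theorem~\ref{thm:existence} together prove Theorem~\ref{thm:main}.

\subsection{Consequences}

The first corollary extends Toda's dimension formula \cite{Toda} beyond the geometric setting.

\begin{corollary}
If $Q$ is symmetric, then $\dim e_iAe_j=\sum_\beta n_\beta\beta_i\beta_j$ and $\dim A=\sum_\beta n_\beta|\beta|^2$. The Cartan matrix of $A$ is positive definite.
\end{corollary}
\begin{proof}
For a semisimple lift $\cA$, compute the rank of $e_i\cA e_j$ on both fibres. By Proposition~\ref{prop:symmetric}, we have $n_\beta\geq1$ for each coordinate vector $\beta$. This gives definiteness.
\end{proof}

\begin{corollary}\label{cor:blocks}
Let $\kk$ have characteristic $p>0$. Let $B$ be a block of the group algebra of a finite group over $\kk$, and suppose that its basic algebra is a Jacobi algebra $A$. Then $B$ deforms to $\prod_\chi\MM_{\chi(1)}(\kk)$, where $\chi$ runs over the ordinary irreducible characters in $B$. It deforms to no other semisimple algebra.
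\end{corollary}
\begin{proof}
Let $m_i$ be the dimensions of the simple $B$-modules. A lift $\cA$ of $A$ gives the lift $\End_\cA(\bigoplus_i(\cA e_i)^{m_i})^{\mathrm{op}}$ of $B$. By lifting idempotents, every lift of $B$ has this form. A simple module of dimension vector $\beta$ over the generic fibre of $\cA$ corresponds to one of dimension $\sum_im_i\beta_i$.

The corresponding block of the group algebra over the Witt vectors of $\kk$ is a semisimple lift of $B$, with simple modules of dimensions $\chi(1)$. So $Q$ is symmetric by Proposition~\ref{prop:symmetric}. The claim now follows from Theorem~\ref{thm:main}.
\end{proof}

We finish with the link between Conjecture~\ref{conj:cocentre} and unobstructedness. Here $\cM_d$ is the scheme of algebra structures on $\kk^d$ with a fixed unit. Comparing its tangent space with the semisimple orbit is the method of \cite{JS,KP,Bi1}.

\begin{proposition}\label{prop:tangent}
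Let $Q$ be symmetric. If $\dim A/[A,A]=\sum_\beta n_\beta$, then $[A]$ is a smooth point of $\cM_d$.
\end{proposition}
\begin{proof}
Put $h^i=\dim\HH^i(A,A)$. The tangent space at $[A]$ consists of the normalised Hochschild $2$-cocycles, so it has dimension $d^2-2d+h^0-h^1+h^2$. The groups $\HH^0$, $\HH^1$ and $\HH^2$ are the cohomology of the standard complex \cite{BK}
\[
0\to\bigoplus_ie_iAe_i\to\bigoplus_{a\colon i\to j}e_jAe_i\to\Hom_{A\text{-}A}(I/I^2,A)\to0.
\]
Evaluation on the $r_a$ embeds the last term in the kernel of
\[
\bigoplus_{a\colon i\to j}e_iAe_j\to\bigoplus_ie_iAe_i,\qquad(u_a)\mapsto\sum_a[a,u_a],
\]
and the cokernel of this map is $A/[A,A]$. As $Q$ is symmetric, taking Euler characteristics gives $h^0-h^1+h^2\leq\dim A/[A,A]$.

By Theorem~\ref{thm:main}, the point $[A]$ lies in the closure of the orbit of $\prod_\beta\MM_{|\beta|}(\kk)^{\times n_\beta}$. This orbit has dimension $d^2-2d+\sum_\beta n_\beta$. Under the hypothesis, the tangent space at $[A]$ has at most this dimension, so $[A]$ is a smooth point.
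\end{proof}

\end{document}
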